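\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[height=9.3in,width=6in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\GE}{\mathcal{E}}

\begin{document}

\title[Concentration of the ground state energy of elastic surfaces]{Concentration of the ground state energy of elastic surfaces on the scale of its standard deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GE$ be the ground state energy of a $d$-dimensional harmonic surface in a $(d+n)$-dimensional Gaussian environment, independent between sites and stationary in the height variable. Let $\sigma$ be its standard deviation. We prove that both $\pp(\GE\le t)$ and $\pp(\GE\ge t)$ are log-concave functions of $t$. It follows that
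\[\pp\big(|\GE-\ee\GE|\ge u\sigma\big)\le 2e^{-u/4}\]
and that $\GE$ has a density bounded by $\sqrt2/\sigma$. This holds for all $d$ and $n$, all domains and boundary conditions, and all covariances of the disorder. We obtain analogous estimates at positive temperature and for the KPZ equation in every dimension, and deduce an unconditional form of the scaling relation $\chi=2\xi$ for surfaces over a two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

Elastic manifolds in random media are surfaces which balance a stretching cost against the energy they gain from impurities. They model domain walls in disordered magnets and vortex lattices in superconductors. When the internal dimension $d$ is one they are directed polymers, and belong to the KPZ class. In a box of side $L$ the ground state energy is predicted to fluctuate on a scale $L^\chi$, and the surface on a scale $L^\xi$, where $\chi=2\xi+d-2$.

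Behind the use of a single exponent $\chi$ lies the belief that the energy has a single scale of fluctuations. After centering and dividing by the standard deviation, its law should have rapidly decaying tails and should not collapse to a point, uniformly in the size of the system. The difficulty in proving this is that the order of the standard deviation is unknown.

The usual concentration inequalities work on an explicit scale, which is expected to be too large in low dimensions. For paths, exponential concentration on the scale $\sqrt{L/\log L}$ was obtained in \cite{AZ,DHS}. Concentration at the true exponent is a hypothesis in the proofs of the relation $\chi=2\xi-1$ by Chatterjee \cite{Ch} and by Auffinger and Damron \cite{AD}. The closest earlier result to ours is due to Basu, Sidoravicius and Sly \cite{BSS}. For rotationally invariant first passage percolation in the plane they proved stretched exponential concentration on the scale of the standard deviation, by a multi-scale argument which relies on planarity.

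The harmonic model in arbitrary dimension and codimension was studied by Dembin, Elboim, Hadas and Peled \cite{DEHP}. They prove concentration on the scale $L^{d/2}$, while stretched exponential tails on the scale $L^\chi$ appear in their work as a natural but unproved assumption (see the discussion preceding Theorem 1.7 there, and Section 7.8). For Gaussian disorder one tail is covered by a general principle. The ground state energy is a concave function of the disorder, so the inequality of Paouris and Valettas \cite{PV} controls its \emph{upward} deviations on the scale of the standard deviation. No such inequality holds for the downward deviations of a general concave function.

In this article we obtain the missing tail, for surfaces of every dimension and codimension and with numerical constants. We know of no earlier two-sided estimate on this scale for $d\ge2$. The estimate comes from an exact convexity property of the supremum of a stationary field minus a paraboloid.

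\subsection{Heuristics}\label{sec:heur}

The following argument is formal and is not used in the proofs. Let $V$ be a stationary Gaussian field on $\rr^N$, let $Q$ be a quadratic polynomial with positive definite Hessian $A$, and let $M=\sup(V-Q)$. Suppose that the supremum is attained at $x$ and that $V(x)=r$. Moving the origin to $x$ does not change the law of $V$, and turns this event into
\begin{equation}\label{eq:touch}
V(0)=r,\qquad V(y)\le r+\nabla Q(x)\cdot y+\tfrac12y\cdot Ay\quad\text{for all }y.
\end{equation}
Since $\nabla Q$ is affine, these constraints define a convex set of triples $(x,r,V)$. Gaussian measures are log-concave, and marginals of log-concave functions are log-concave. So the pair $(x,r)$ should have a log-concave density. Now $M=r-Q(x)$, and in these coordinates the event $\{M\ge t\}$ is the convex set $\{r\ge t+Q(x)\}$. Its probability should therefore be log-concave in $t$, although as a set of environments it is the complement of a convex set.

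The event \eqref{eq:touch} has probability zero. We will avoid it by working at positive temperature, where the argument becomes an exact integral formula.

The separate ingredients are classical. The change of origin is the statistical tilt symmetry of \cite{SVBO}, which is also the main tool in \cite{DEHP}. Pr\'ekopa's theorem was applied to the probability that a given alternative is optimal by Caplin and Nalebuff \cite{CN}. The transform $\ee\exp(-e^{-t}Z)$ of a partition function $Z$ has been a standard device since \cite{DS}.

\subsection{Statement of main results}

Let $V$ be a random element of $C(\rr^N)$, with the topology of locally uniform convergence. We call $V$ \emph{stationary} if $V(x+\cdot)$ has the law of $V$ for every $x\in\rr^N$. We call it \emph{log-concave} if
\begin{equation}\label{eq:lc}
\pp\big(V\in\theta K+(1-\theta)K'\big)\ge\pp(V\in K)^\theta\,\pp(V\in K')^{1-\theta}
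\end{equation}
for all compact $K,K'\subseteq C(\rr^N)$ and $\theta\in(0,1)$. Every continuous Gaussian field is log-concave \cite{Bo}.

Throughout, $Q$ is a quadratic polynomial on $\rr^N$ whose Hessian $A$ is positive definite. For $\beta>0$ we set
\[M=\sup_{x\in\rr^N}\big\{V(x)-Q(x)\big\},\qquad F_\beta=\frac1\beta\log\int_{\rr^N}dx\,e^{\beta(V(x)-Q(x))}.\]
We write $G$ for a Gumbel variable, $\pp(G\le t)=\exp(-e^{-t})$, independent of everything else. Following D\"umbgen, Kolesnyk and Wilke \cite{DKW}, we call a real random variable $X$ \emph{bi-log-concave} if both $t\mapsto\pp(X\le t)$ and $t\mapsto\pp(X\ge t)$ are log-concave on $\rr$.

\begin{thm}\label{thm:blc}
Suppose that $V$ is stationary and log-concave. Then $M$ is bi-log-concave, and so is $F_\beta+\beta^{-1}G$ for every $\beta>0$.
\end{thm}

In the exactly solvable case of the Airy$_2$ process minus $x^2$, the supremum is a multiple of a GOE Tracy--Widom variable \cite{Jo}, and Baslingker and Krishnapur \cite{BK} showed that even its density is log-concave. Theorem \ref{thm:blc} requires no formula for the law of $M$.

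We now apply it to the model of \cite{DEHP}. Fix $d,n\ge1$, a finite non-empty set $\Lambda\subset\zz^d$ and boundary values $\tau:\zz^d\setminus\Lambda\to\rr^n$. Let $(\eta_v)_{v\in\Lambda}$ be independent, continuous, stationary Gaussian fields on $\rr^n$, not all deterministic. Their laws may depend on $v$. The ground state energy is
\begin{equation}\label{eq:GE}
\GE=\min_\varphi\Bigg\{\frac12\sum_{\substack{u\sim v\\ \{u,v\}\cap\Lambda\ne\emptyset}}|\varphi_u-\varphi_v|^2+\sum_{v\in\Lambda}\eta_v(\varphi_v)\Bigg\},
\end{equation}
where the minimum is over all $\varphi:\zz^d\to\rr^n$ which equal $\tau$ outside $\Lambda$. This includes smoothed white noise of any strength, which is the main example in \cite{DEHP}. It also includes Gaussian disorder which is periodic or has slowly decaying correlations in the height.

\begin{thm}\label{thm:conc}
The ground state energy $\GE$ is bi-log-concave. Its standard deviation $\sigma$ is finite and positive, and the following hold.
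\begin{enumerate}
\item[(i)] For every $u\ge0$, $\ \pp\big(|\GE-\ee\GE|\ge u\sigma\big)\le2e^{-u/4}$.
\item[(ii)] $\GE$ has a density $f$ with $f\le\sqrt2/\sigma$. Moreover $f(t')\le2f(t)$ whenever $t$ lies between the median and $t'$.
\item[(iii)] For any sequence of such models, the variables $(\GE-\ee\GE)/\sigma$ have a subsequence whose laws converge, in total variation and with all moments, to a bi-log-concave law of variance one.
\end{enumerate}
The same conclusions hold for every non-constant $M$ as in Theorem \ref{thm:blc}.
\end{thm}

The last sentence covers other graphs, mass terms, bending energies and long-range elasticity. By (i) and (ii) there are absolute constants $c,C>0$ such that
\[c\,\sigma\le\big(\ee|\GE-\ee\GE|^p\big)^{1/p}\le Cp\,\sigma\qquad\text{for all }p\ge1,\]
and the interquartile range is also comparable to $\sigma$. Hence the definitions of $\chi$ through the variance, through any other moment, through quantiles and through exponential concentration all agree.

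\begin{rem}
Stationarity cannot be dropped. Take $N=1$, $Q(x)=x^2/2$ and $V(x)=\gamma x-a|x|$, with $\gamma$ standard normal and $a>0$. Then $M=\frac12(|\gamma|-a)_+^2$ has an atom, and its kurtosis diverges as $a\to\infty$. Also, in the generality of Theorem \ref{thm:blc} the tails need not decay faster than exponentially, as is seen by taking $V$ constant in $x$ and exponentially distributed.
\end{rem}

\begin{rem}
Part (ii) gives unimodality of $f$ only up to a factor of two; we do not prove exact unimodality. We also do not prove the hypothesis ($\chi$-conc) of \cite{DEHP}, which asks for concentration conditionally on the disorder outside a sub-box. Our argument uses both the quadratic elastic energy and the log-concavity of the disorder, so it does not apply to Poisson disorder or to lattice first passage percolation.
\end{rem}

Our next result concerns the scaling relation for $d=2$. Theorems 1.4 and 1.5 of \cite{DEHP} give its two halves, but the first involves the average height or the height at one vertex, and the second involves the maximal height and the effect of resampling the bulk. Theorem \ref{thm:conc} allows us to use the same quantities in both directions.

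In a box the boundary contributes energy fluctuations of its own \cite{DEHP}, so we work on the torus $\mathbb{T}_L=(\zz/L\zz)^2$, $L\ge3$, and confine the surface by a mass $1/L$:
\begin{equation}\label{eq:torus}
H_L(\varphi)=\frac12\sum_{u\sim v}|\varphi_u-\varphi_v|^2+\frac1{2L^2}\sum_{v}|\varphi_v|^2+\sum_v\eta_v(\varphi_v),\qquad\varphi:\mathbb{T}_L\to\rr^n.
\end{equation}
The $\eta_v$ are as above, and we assume in addition that the restrictions of each $\eta_v$ to two sets at distance at least $2$ are independent. Let $\sigma_L$ be the standard deviation of $\min H_L$. Let $R_L=\max_v|\varphi^*_v|$, where $\varphi^*$ is a measurable choice of minimizer.

\begin{prop}\label{prop:scaling}
There is a constant $C$, depending only on $n$, such that for all $L\ge3$ and $h\ge0$,
\[\pp\big(R_L\ge C\sqrt{\sigma_L}\,\log L\big)\le\frac1L\qquad\text{and}\qquad\pp(R_L\le h)\le32\left(\frac{(1+h)^2}{\sigma_L}\right)^{1/4}.\]
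\end{prop}

In particular, with probability tending to one we have $R_L^2\le C^2\sigma_L\log^2L$ and $(1+R_L)^2\ge\sigma_L/\log L$. Therefore, if either of the limits
\[\chi=\lim_{L\to\infty}\frac{\log(1+\sigma_L)}{\log L},\qquad\xi=\lim_{L\to\infty}\frac{\log(1+R_L)}{\log L}\quad\text{(in probability)}\]
exists, then so does the other, and $\chi=2\xi$. The same is true along any subsequence.

\subsection{Connection with the KPZ equation}

Let $\zeta$ be space-time white noise on $\rr_+\times\rr^n$, convolved in space with a smooth compactly supported function. Let $z$ be the It\^o solution of
\[\partial_tz=\tfrac12\Delta z+z\zeta,\]
with $z(0,\cdot)=1$ (flat data) or $z(0,\cdot)=\delta_0$ (narrow wedge data). Then $\log z$ is the Cole--Hopf solution of the KPZ equation in $n+1$ dimensions. It is a continuum limit of free energies of one-dimensional elastic manifolds, and inherits their concentration.

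\begin{prop}\label{prop:kpz}
Let $F=F_\beta$ be as in Theorem \ref{thm:blc}, or let $F=\log z(t,x)$ and $\beta=1$, where $n\ge1$, $t>0$ and $x\in\rr^n$ are arbitrary. Then $F+\beta^{-1}G$ is bi-log-concave and $F$ has a finite standard deviation $\sigma$. For all $u,\ell\ge0$ and $a\in\rr$,
\[\pp\big(|F-\ee F|\ge u(\sigma+2/\beta)\big)\le3e^{-u/8}\qquad\text{and}\qquad\sigma\,\pp\big(a\le F\le a+\ell\big)\le3(\ell+2/\beta).\]
\end{prop}

Thus, in any dimension and at any noise strength, along any sequence of times for which $\sigma\to\infty$ the standardized KPZ height has uniformly exponential tails. Each of its subsequential limits has variance one and a bounded density.

\section{Derivation of the results}

We will use three classical facts.
\begin{enumerate}
\item[(a)] \emph{The Pr\'ekopa--Leindler inequality} \cite{Pr}. Let $\theta\in(0,1)$, and let $g,g_0,g_1:\rr\to[0,\infty)$ be measurable with $g(\theta s_0+(1-\theta)s_1)\ge g_0(s_0)^\theta g_1(s_1)^{1-\theta}$ for all $s_0,s_1$. Then $\int g\ge(\int g_0)^\theta(\int g_1)^{1-\theta}$, with the convention $0\cdot\infty=0$.
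\item[(b)] \emph{Pr\'ekopa's theorem} \cite{Pr}. Integrating a log-concave function on $\rr^j\times\rr^k$ over the second variable gives a log-concave function of the first.
\item[(c)] \emph{Borell's integrability theorem} \cite{Bo}. If $V$ satisfies \eqref{eq:lc} and $\|\cdot\|$ is a continuous seminorm on $C(\rr^N)$, then $\ee\,e^{\epsilon\|V\|}<\infty$ for some $\epsilon>0$.
\end{enumerate}

Let $V$ be stationary and log-concave. Applying (c) to the supremum norm on a unit cube, and then using stationarity and the Borel--Cantelli lemma, we get
\begin{equation}\label{eq:growth}
\sup_{x\in\rr^N}\frac{|V(x)|}{1+|x|}<\infty\qquad\text{almost surely}.
\end{equation}
So $M$ is finite and attained, and $F_\beta$ is finite. The $L^\beta$ norms of the bounded, continuous, integrable function $e^{V-Q}$ converge to its supremum, and hence
\begin{equation}\label{eq:zerotemp}
F_\beta+\beta^{-1}G\longrightarrow M\qquad\text{almost surely as }\beta\to\infty.
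\end{equation}

We need two routine lemmas, whose proofs we give after that of Theorem \ref{thm:conc}.

\begin{lem}\label{lem:prekopa}
Let $\Phi:\rr^k\times C(\rr^N)\to[0,\infty)$ be Borel measurable and jointly log-concave. Then $w\mapsto\ee\,\Phi(w,V)$ is a log-concave function from $\rr^k$ to $[0,\infty]$.
\end{lem}

\begin{lem}\label{lem:closed}
Bi-log-concavity is preserved by affine maps of $\rr$ and by convergence in distribution.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:blc}]
The pair $(\beta V,\beta Q)$ satisfies the same hypotheses as $(V,Q)$. By Lemma \ref{lem:closed} and \eqref{eq:zerotemp}, it is therefore enough to show that
\[X=\log Z+G,\qquad\text{where }Z=\int_{\rr^N}dx\,e^{V(x)-Q(x)},\]
is bi-log-concave.

Conditioning on $V$ gives
\begin{equation}\label{eq:cdf}
\pp(X\le t)=\ee\exp\!\big(-e^{-t}Z\big)=\ee\exp\!\left(-\int_{\rr^N}dx\,e^{V(x)-Q(x)-t}\right).
\end{equation}
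As a function of $(t,V)$, the last integral is a superposition of exponentials of affine functions. It is thus convex, with values in $(0,\infty]$, and it is lower semicontinuous by Fatou's lemma. Lemma \ref{lem:prekopa} shows that $\pp(X\le t)$ is log-concave in $t$.

For the other tail we start from the identity
\[1-\exp\!\big(-e^{-t}Z\big)=\int_t^\infty ds\,e^{-s}Z\exp\!\big(-e^{-s}Z\big).\]
On the right we write the first $Z$ as an integral over $x$, and center the integral defining the second $Z$ at that point $x$. Since $X$ has no atoms, \eqref{eq:cdf} and Tonelli's theorem give
\[\pp(X\ge t)=\int_{\rr^N}dx\int_t^\infty ds\;\ee\exp\!\left(V(x)-Q(x)-s-\int_{\rr^N}dy\,e^{V(x+y)-Q(x+y)-s}\right).\]
For fixed $x$ and $s$, stationarity allows us to replace $V(x+\cdot)$ by $V(\cdot)$ inside the expectation. We then substitute $r=s+Q(x)$, so that
\[Q(x+y)+s=r+\nabla Q(x)\cdot y+\tfrac12y\cdot Ay.\]
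The result is the formula
\begin{equation}\label{eq:key}
\pp(X\ge t)=\int_{\rr^N}dx\int_\rr dr\,\mathbf{1}_{r\ge t+Q(x)}\,\rho(x,r),\qquad\rho(x,r)=\ee\,\Phi(x,r,V),
\end{equation}
where, for $v\in C(\rr^N)$,
\begin{equation}\label{eq:Phi}
\Phi(x,r,v)=\exp\!\left(v(0)-r-\int_{\rr^N}dy\,e^{v(y)-r-\nabla Q(x)\cdot y-\frac12y\cdot Ay}\right).
\end{equation}

For each fixed $y$, the exponent inside the integral in \eqref{eq:Phi} is an affine function of $(x,r,v)$, because $\nabla Q$ is affine. So the integral is convex and lower semicontinuous in $(x,r,v)$. The term $v(0)-r$ is linear. Hence $\Phi$ is Borel measurable and jointly log-concave, and $\rho$ is log-concave by Lemma \ref{lem:prekopa}.

By \eqref{eq:growth}, $\rho$ is positive everywhere. It is also finite everywhere: a positive log-concave function which is infinite at one point is infinite at all points, and this would contradict \eqref{eq:key}. Finally, the set $\{(t,x,r):r\ge t+Q(x)\}$ is convex. The integrand in \eqref{eq:key} is therefore log-concave in $(t,x,r)$, and (b) shows that $\pp(X\ge t)$ is log-concave in $t$.
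\end{proof}

The passage to concentration is one dimensional. Estimates of the following kind are well known for bi-log-concave laws (see \cite{DKW}), and we include a proof to obtain the constants.

\begin{lem}\label{lem:onedim}
Let $X$ be bi-log-concave and not almost surely constant. Then $X$ has a unique median $m$ and a finite standard deviation $\sigma$, and
\begin{equation}\label{eq:median}
\pp(X\ge m+u\sigma)\le\tfrac12e^{-u/4},\qquad\pp(X\le m-u\sigma)\le\tfrac12e^{-u/4}\qquad(u\ge0).
\end{equation}
Statements (i)--(iii) of Theorem \ref{thm:conc} hold for such variables.
\end{lem}

\begin{proof}
Let $U(t)=\pp(X\le t)$ and $S(t)=\pp(X\ge t)$, and let $a<b$ be the infimum and supremum of the support. The concave function $\log U$ is finite, hence continuous, on $(a,\infty)$. Likewise $\log S$ is continuous on $(-\infty,b)$. These intervals cover $\rr$, so $X$ has no atoms and $S=1-U$.

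On $(a,b)$ the function $U$ is locally Lipschitz and has one-sided derivatives. Concavity of $\log U$ gives $U'_+\le U'_-$, and concavity of $\log S$ gives the reverse inequality. So $f=U'$ exists on $(a,b)$, and when extended by zero it is a density of $X$. Moreover,
\begin{equation}\label{eq:hazard}
f/U\text{ is non-increasing and }f/S\text{ is non-decreasing on }(a,b).
\end{equation}
Choose $m$ with $U(m)=\frac12$ and set $\kappa=2f(m)$. By \eqref{eq:hazard},
\[\kappa S\le f\le\kappa U\ \text{ on }[m,b),\qquad\kappa U\le f\le\kappa S\ \text{ on }(a,m].\]
The upper bounds give $f\le\kappa$, so $\kappa>0$. The lower bounds then show that the median is unique, and integrate to
\begin{equation}\label{eq:kappa}
S(m+s)\le\tfrac12e^{-\kappa s},\qquad U(m-s)\le\tfrac12e^{-\kappa s}\qquad(s\ge0).
\end{equation}
Hence $\sigma^2\le\ee(X-m)^2\le2/\kappa^2$. In the other direction, $f\le\kappa$ gives $\pp(|X-\ee X|>s)\ge1-2\kappa s$, so that $\sigma^2\ge\int_0^{1/(2\kappa)}ds\,2s(1-2\kappa s)=1/(12\kappa^2)$. We have shown that
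\[\frac1{\sqrt{12}\,\sigma}\le\kappa\le\frac{\sqrt2}{\sigma}.\]
This proves the density bound and, with \eqref{eq:kappa}, it proves \eqref{eq:median}. Statement (i) follows from \eqref{eq:median} because $|\ee X-m|\le\sigma$ and $e^{1/4}\le2$. If $m\le t\le t'<b$, then \eqref{eq:hazard} gives $f(t')\le f(t)/U(t)\le2f(t)$. The other side of the median is symmetric, and (ii) follows.

For (iii), let $X_k$ be bi-log-concave with mean zero and variance one, with distribution functions $U_k$ and densities $f_k$. By (i), a subsequence converges in distribution and with all moments to some $X$. This limit has variance one, and it is bi-log-concave by Lemma \ref{lem:closed}. On the interval $(a,b)$ associated with $X$, the concave functions $\log U_k$ converge to the differentiable concave function $\log U$, so their derivatives converge as well. Thus $f_k\to f$ on $(a,b)$. By dominated convergence, $\int|f-f_k|=2\int(f-f_k)_+\to0$.
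\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Identify the configurations in \eqref{eq:GE} with $\rr^N$, $N=n|\Lambda|$. Let $Q$ be the elastic energy and let $V(\varphi)=-\sum_{v\in\Lambda}\eta_v(\varphi_v)$, so that $\GE=-M$. The Hessian of $Q$ acts on each of the $n$ components as minus the Dirichlet Laplacian of $\Lambda$, so it is positive definite. The field $V$ is continuous and Gaussian. It is stationary on $\rr^N$ because the $\eta_v$ are independent and each is stationary.

By Theorem \ref{thm:blc}, $\GE$ is bi-log-concave. It is not constant, since $M\ge V(0)-Q(0)$ and $V(0)$ is a non-degenerate Gaussian variable. Lemma \ref{lem:onedim} gives the remaining claims.
\end{proof}

It remains to check the two lemmas stated at the start of the section.

\begin{proof}[Proof of Lemma \ref{lem:prekopa}]
Set $g_w(s)=e^s\,\pp\big(\Phi(w,V)>e^s\big)$, so that $\ee\,\Phi(w,V)=\int_\rr ds\,g_w(s)$. Let $w=\theta w_0+(1-\theta)w_1$ and $s=\theta s_0+(1-\theta)s_1$. If $K_i$ is a compact subset of $\{v:\Phi(w_i,v)>e^{s_i}\}$ for $i=0,1$, then
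\[\theta K_0+(1-\theta)K_1\subseteq\{v:\Phi(w,v)>e^s\}.\]
The space $C(\rr^N)$ is Polish, so the law of $V$ is inner regular. Thus \eqref{eq:lc} gives $g_w(s)\ge g_{w_0}(s_0)^\theta g_{w_1}(s_1)^{1-\theta}$, and we conclude by (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
The claim about affine maps is immediate. Let $U$ be the distribution function of a weak limit of bi-log-concave laws. By the portmanteau theorem,
\[U\big(\theta t_0+(1-\theta)t_1\big)\ge U(t_0)^\theta\,U(t_1)^{1-\theta}\]
whenever $t_0$ and $t_1$ are continuity points of $U$. Right continuity extends this to all $t_0,t_1$. The other tail follows by reflection.
\end{proof}

We turn to the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:scaling}]
As in \cite{DEHP}, we compare the ground state energy with that of a shifted problem. Write the first two sums in \eqref{eq:torus} as $Q(\varphi)=\frac12\varphi\cdot A\varphi$, where $A$ acts as $-\Delta+L^{-2}$ on each component. Let $V=Q-H_L$ and $\GE=\min H_L=-M$. Exactly as in the proof of Theorem \ref{thm:conc}, Lemma \ref{lem:onedim} applies to $M$ and to $\GE$.

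We begin with the upper bound on $R_L$. For a deterministic $s:\mathbb{T}_L\to\rr^n$, the variable $M_s=\sup_\varphi\{V(\varphi)-Q(\varphi-s)\}$ has the same law as $M$. Evaluating at $\varphi^*$ gives
\[M_s\ge M+s\cdot A\varphi^*-\tfrac12s\cdot As.\]
Let $e$ be a coordinate vector of $(\rr^n)^{\mathbb{T}_L}$, or the negative of one. Let $g=e\cdot A^{-1}e$ and $s=(u/g)A^{-1}e$, where $u>0$. On the event $\{e\cdot\varphi^*\ge u\}$ we have $M_s-M\ge u^2/(2g)$. So either $M_s\ge m+u^2/(4g)$ or $M\le m-u^2/(4g)$, where $m$ is the median of $M$. By \eqref{eq:median},
\[\pp(e\cdot\varphi^*\ge u)\le\exp\!\left(-\frac{u^2}{16g\sigma_L}\right).\]
The eigenvalues of $-\Delta$ are $4\sin^2(\pi k_1/L)+4\sin^2(\pi k_2/L)\ge16|k|^2/L^2$, for $k\in\zz^2\cap(-L/2,L/2]^2$. Hence $g\le\sum_k(1+16|k|^2)^{-1}\le C_0\log L$ with $C_0$ absolute. A union bound over the $2nL^2$ choices of $e$ yields
\[\pp\big(R_L\ge\sqrt n\,u\big)\le2nL^2\exp\!\left(-\frac{u^2}{16C_0\,\sigma_L\log L}\right).\]
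Taking $u$ to be a large multiple of $\sqrt{\sigma_L}\log L$ gives the first claim.

For the second claim set $\delta=(1+h)^2/\sigma_L$. We may assume that $\delta<1$. Let $k\ge1$ be an integer, and for $0\le j\le k$ let $w_j=(j(2h+2),0,\dots,0)\in\rr^n$ and
\[\GE_j=\min\Big\{Q(\psi)+\sum_v\eta_v(\psi_v+w_j)\,:\,\max_v|\psi_v|\le h\Big\}.\]
The variable $\GE_j$ depends only on the restrictions of the $\eta_v$ to the closed ball of radius $h$ around $w_j$. These balls are at distance at least $2$ from each other, so $\GE_0,\dots,\GE_k$ are independent. They are identically distributed by stationarity.

Adding $w_j$ to every $\psi_v$ leaves the gradient term of $Q$ unchanged, and the resulting mass term is at most $\frac12(h+|w_j|)^2$. Since $h+|w_j|\le3k(1+h)$, we get
\[\GE\le\min_{1\le j\le k}\GE_j+D,\qquad D=5k^2(1+h)^2.\]
On the event $\{R_L\le h\}$ we also have $\GE=\GE_0$. Given $\epsilon\in(0,1)$, choose $q$ with $\pp(\GE_0<q)\le\epsilon\le\pp(\GE_0\le q)$. Then
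\begin{align*}
\pp(R_L\le h)&\le\pp(\GE_0<q)+\pp\Big(\min_{1\le j\le k}\GE_j>q\Big)+\pp(q\le\GE\le q+D)\\
&\le\epsilon+e^{-\epsilon k}+5\sqrt2\,k^2\delta,
\end{align*}
where the last term comes from the density bound. Take $\epsilon=\delta^{1/4}$ and $k=\lceil\delta^{-3/8}\rceil\le2\delta^{-3/8}$. Using $e^{-x}\le2/x^2$, the right side is at most $(3+20\sqrt2)\delta^{1/4}\le32\delta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kpz}]
We first show that $\log z(t,x)+G$ is bi-log-concave. By the Feynman--Kac formula,
\[z(t,x)=c\,\mathbf{E}\,e^{Y},\qquad Y=\int_0^tds\,\zeta(s,B_s),\]
where $c>0$ is deterministic and $\mathbf{E}$ averages over a path $B$ independent of $\zeta$. For narrow wedge data $B$ is a Brownian bridge from $0$ to $x$. For flat data $(B_{t-s})_{0\le s\le t}$ is a Brownian motion started at $x$.

For $k\ge2$ let $t_j=jt/k$ and
\[\eta_j(y)=\int_{t_{j-1}}^{t_j}ds\,\zeta(s,y),\qquad Y_k=\sum_{j=1}^{k-1}\eta_j(B_{t_j}).\]
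The $\eta_j$ are independent, continuous, stationary Gaussian fields. The vector $(B_{t_1},\dots,B_{t_{k-1}})$ has a non-degenerate Gaussian density, which we may write as $e^{-Q}$. So $\log\mathbf{E}\,e^{Y_k}+G$ is bi-log-concave by Theorem \ref{thm:blc}.

Let $\Gamma$ be the spatial covariance of $\zeta$. Given $B$, the difference $Y-Y_k$ is a centered Gaussian variable with variance
\[\frac tk\,\Gamma(0)+2\sum_{j=1}^{k-1}\int_{t_{j-1}}^{t_j}ds\,\big(\Gamma(0)-\Gamma(B_s-B_{t_j})\big).\]
This tends to zero by continuity of $B$ and $\Gamma$, so $Y_k\to Y$ in probability. Also $\ee\,\mathbf{E}\,e^{2Y_k}\le e^{2t\Gamma(0)}$. Hence $\mathbf{E}\,e^{Y_k}\to\mathbf{E}\,e^Y$ in $L^1$, and the limit is almost surely positive. Lemma \ref{lem:closed} now gives the claim.

In both cases of the proposition we can therefore apply Lemma \ref{lem:onedim} to $X=F+\beta^{-1}G$. In particular $F=X-\beta^{-1}G$ has finite variance. The standard deviation $\bar\sigma$ of $X$ satisfies $\bar\sigma^2=\sigma^2+\pi^2/(6\beta^2)$, so $\sigma\le\bar\sigma\le\sigma+2/\beta$. Since $F-\ee F=\ee(X-\ee X\,|\,F)$, Jensen's inequality and (i) give
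\[\ee\,e^{|F-\ee F|/(8\bar\sigma)}\le\ee\,e^{|X-\ee X|/(8\bar\sigma)}\le1+\int_0^\infty du\,\tfrac18e^{u/8}\cdot2e^{-u/4}=3.\]
The first estimate follows from Markov's inequality. For the second, $\pp(|G|\le1)>\frac12$, so independence and (ii) give
\[\tfrac12\,\pp(a\le F\le a+\ell)\le\pp\big(a-1/\beta\le X\le a+\ell+1/\beta\big)\le\frac{\sqrt2\,(\ell+2/\beta)}{\bar\sigma}.\]
This finishes the proof, because $\sigma\le\bar\sigma$ and $2\sqrt2<3$.
\end{proof}

\begin{thebibliography}{DEHP24}

\bibitem[AZ13]{AZ} K.~S. Alexander and N.~Zygouras. Subgaussian concentration and rates of convergence in directed polymers. \emph{Electron. J. Probab.} 18 (2013), no.~5.

\bibitem[AD12]{AD} A.~Auffinger and M.~Damron. The scaling relation $\chi=2\xi-1$ for directed polymers in a random environment. arXiv:1211.0992.

\bibitem[BK24]{BK} J.~Baslingker and M.~Krishnapur. Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint, 2024.

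\bibitem[BSS23]{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: concentration and scaling relations. arXiv:2312.14143.

\bibitem[Bor74]{Bo} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem[CN91]{CN} A.~Caplin and B.~Nalebuff. Aggregation and imperfect competition: on the existence of equilibrium. \emph{Econometrica} 59 (1991), 25--59.

\bibitem[Cha13]{Ch} S.~Chatterjee. The universal relation between scaling exponents in first-passage percolation. \emph{Ann. of Math.} 177 (2013), 663--697.

\bibitem[DHS14]{DHS} M.~Damron, J.~Hanson and P.~Sosoe. Subdiffusive concentration in first-passage percolation. \emph{Electron. J. Probab.} 19 (2014).

\bibitem[DEHP24]{DEHP} B.~Dembin, D.~Elboim, D.~Hadas and R.~Peled. Minimal surfaces in random environment. arXiv:2401.06768.

\bibitem[DS88]{DS} B.~Derrida and H.~Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988), 817--840.

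\bibitem[DKW17]{DKW} L.~D\"umbgen, P.~Kolesnyk and R.~A. Wilke. Bi-log-concave distribution functions. \emph{J. Statist. Plann. Inference} 184 (2017), 1--17.

\bibitem[Joh03]{Jo} K.~Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.} 242 (2003), 277--329.

\bibitem[PV18]{PV} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46 (2018), 1441--1454.

\bibitem[Pr\'e73]{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem[SVBO88]{SVBO} U.~Schulz, J.~Villain, E.~Br\'ezin and H.~Orland. Thermal fluctuations in some random field models. \emph{J. Stat. Phys.} 51 (1988), 1--27.

\end{thebibliography}

\end{document}
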